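\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Optimal mapping theorems for joint operator radii]
{Optimal mapping theorems for joint operator radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Contents}
{\it
Introduction

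Part I. Mapping theorems for the classes $\cC_\rho$
\begin{enumerate}
\item[1.] A weighted Schwarz lemma
\item[2.] Prescribed value at the origin
\item[3.] Optimal Berger--Kato--Stampfli inequalities
\end{enumerate}

Part II. Rows of functions
\begin{enumerate}
\item[4.] Joint numerical radius of a scalar row
\item[5.] Operator norm of a row
\end{enumerate}

References
}

\bigskip

\section*{Introduction}

By a theorem of Berger--Stampfli \cite{BS} and Kato \cite{K}, if an operator $T$ has numerical radius $w(T)\leq 1$ and $f$ is a function in the disc algebra with $f(0)=0$, then $w(f(T))\leq\|f\|_\infty$. We determine the best form of this inequality when $T$ is replaced by a tuple of noncommuting operators, $f$ is replaced by a row of matrix-valued functions, and the condition at the origin is dropped.

Let $S_1,\ldots,S_n$ and $R_1,\ldots,R_n$ be the left and right creation operators on the full Fock space $F^2(H_n)$, and let $\cA_n$ be the norm closed unital algebra generated by $S_1,\ldots,S_n$. Following Popescu \cite{Po}, a tuple $T=(T_1,\ldots,T_n)$ of operators on $\cH$ is of class $\cC_\rho$, $\rho>0$, if there are isometries $V_1,\ldots,V_n$ with orthogonal ranges on a larger space such that $T_\alpha=\rho P_\cH V_\alpha|\cH$ for all nonempty words $\alpha$. The joint operator radius is
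$$\omega_\rho(T):=\inf\{t>0:\ t^{-1}T\in\cC_\rho\}.$$
Thus $\omega_1$ is the norm of the row $[T_1,\ldots,T_n]$, and $\omega_2=w$ is the joint numerical radius. For $F_1,\ldots,F_k\in M_m\otimes\cA_n$, we write $F$, $F(0)$ and $F(T)$ for the rows with entries $F_j$, $F_j(0)$ and $F_j(T)$. The multivariable Berger--Kato--Stampfli theorem \cite[Theorem 1.10]{Po} asserts that $w(T)\leq1$ implies
$$
w(F(T))\leq \|F\|+2\Big(\sum_{j=1}^k\|F_j(0)\|^2\Big)^{1/2}.
$$

Several cases have been sharpened since. Assume that $\|F\|\leq 1$. For $n=k=m=1$, Drury \cite{Dr} (see also \cite{KMR}) showed that the numerical range of $f(T)$ lies in a teardrop-shaped set, so that $w(f(T))\leq 1+|f(0)|-|f(0)|^2\leq 5/4$. The constant $5/4$ was extended to matrix-valued functions of one operator by Davidson, Paulsen and Woerdeman \cite{DPW}, and to scalar functions of $n$ operators by Badea, Crouzeix and Klaja \cite{BCK}, who also found the uniform constants for other radii. For a single operator of class $\cC_\rho$, the best bound for the norm $\|F(T)\|$ in terms of $F(0)$ is due to Schwenninger and de Vries \cite{SV} for scalar functions, and to Hartz and de Vries \cite{HV} for square matrices. Lahwate and Ighachane \cite{LI} obtained the best bound for $\omega_\rho(f(T))$ in terms of $|f(0)|$ when $n=k=m=1$ and $1\leq\rho\leq2$. Finally, Popescu \cite[Theorem 4.1]{Po-hyp}, extending work of Cassier and Suciu \cite{CS}, gave for scalar rows a value of $\sigma$, depending on $\rho$ and $F(0)$, such that $F$ maps $\cC_\rho$ into $\cC_\sigma$.

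Our main result, Theorem \ref{main}, gives the best bound for $\omega_\sigma(F(T))$ under the conditions $\omega_\rho(T)\leq 1$, $\|F\|\leq1$ and $\|F(0)\|\leq a$. It holds for all $\rho,\sigma>0$ and all $n,k,m$. For the joint numerical radius it reads
$$
w(F(T))\leq
\begin{cases}
1+a-a^2&\text{ if } 0\leq a\leq 1/2,\\
5/4&\text{ if } 1/2\leq a\leq1.
\end{cases}
$$

Section 1 contains the tools: a Riccati equation for tuples of class $\cC_\rho$, and a Schwarz lemma whose weights are functions of its solution. In Section 2 we fix a square matrix $A=F(0)$ and characterize the Hermitian quadratic inequalities satisfied by all the operators $F(T)$. This yields a matrix version of Drury's teardrop. In particular, for $k=1$ and $\rho=2$, the exact bound for $w(F(T))$ is
$$
\max\Big\{1,\ \frac54-\min_{|z|=1/2}\ \min_{\|x\|=1}\|(A-zI)x\|^2\Big\}.
$$
The main theorem is deduced in Section 3.

Part II concerns effects which occur only for $k\geq2$. It is natural to expect Drury's bound $1+a-a^2$ to hold for every scalar row with $\|F(0)\|=a$. In Section 4 we obtain an exact variational formula for the best bound when $n,k\geq2$. We then show that Drury's bound is correct for $a\leq 2/3$ and false for $7/10\leq a<1$. As $a\to1$, the best bound tends to $3\sqrt2/4$ rather than to $1$.

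In Section 5 we solve the corresponding problem for the norm. For $n\geq 2$, the answer is a function with two branches, which appears in \cite{HV} as an upper bound for $n=1$. For scalar rows in one operator we remove its second branch: if $T\in\cC_\rho$, $\rho\geq1$, and $\sum|f_j|^2\leq1$ on the disc, then
$$
\|[f_1(T),\ldots,f_k(T)]\|^2\leq\rho^2-(\rho^2-1)\sum_{j=1}^k|f_j(0)|^2,
$$
and this is sharp for $k\geq2$.

Some finer questions remain open. We have no closed form for the bound of Section 4 when $2/3<a<1$. Also, outside the cases treated in Part II, we do not determine the bound for an individual row $F(0)$ when $k\geq2$.

Several ideas come from earlier work. The use of Potapov--M\"obius transforms in this subject is taken from \cite{HM} and \cite{HV}. For $n=1$, $\rho\geq1$ and matrix coefficients, Theorem \ref{forms} can also be derived from \cite[Theorem 1.1]{HV} by a change of variable like the one in \cite{BCK}. Our proof does not use these results.

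\section*{Part I. Mapping theorems for the classes $\cC_\rho$}

\section{A weighted Schwarz lemma}

In this section we attach a positive operator $P$ to each tuple with $\omega_\rho(T)<1$, and we prove an inequality for $F(T)$ involving only $P$ and $F(0)$.

The standard basis of $F^2(H_n)$ is $\{e_\alpha\}$, indexed by the free semigroup $\FF_n^+$ with generators $g_1,\ldots,g_n$ and identity $g_0$. Thus $S_ie_\alpha=e_{g_i\alpha}$ and $R_ie_\alpha=e_{\alpha g_i}$. An operator on one factor of a tensor product is identified with its ampliation. We put $\|x\|_Z^2:=\langle Zx,x\rangle$. We write $\varepsilon_i$ for the standard basis vectors of $\CC^N$ and $E_{ij}$ for the matrix units.

We use the following facts from \cite[Section 4]{Po} and \cite[Section I.11]{SzF}. First,
\begin{equation}\label{reduct}
\omega_\rho(T_1,\ldots,T_n)=\omega_\rho(R_1\otimes T_1^*+\cdots+R_n\otimes T_n^*).
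\end{equation}
Second, a single operator satisfies $\omega_\rho(X)\leq\lambda_0$, where $\lambda_0>0$, if and only if
\begin{equation}\label{crit}
\rho\lambda I-2(\rho-1)\re(\zeta X)+\frac{\rho-2}{\lambda}X^*X\geq0
\quad\text{ for all }\lambda\geq\lambda_0,\ \zeta\in\TT.
\end{equation}
Moreover, $\omega_\rho(X^*)=\omega_\rho(X)$. The radius $\omega_\rho(T)$ dominates the joint spectral radius, is not changed by adding zero entries, and equals $\|[T_1,\ldots,T_n]\|/\rho$ when all products $T_iT_j$ vanish. For a scalar $z$ we have $\omega_\rho(z)=|z|/r_\rho$, where
$$r_\rho:=\frac{\rho}{1+|\rho-1|}\in(0,1].$$

Let $T\in\cC_\rho$. For a polynomial $F=\sum A_\alpha\otimes S_\alpha$ with coefficients in $B(\cE',\cE)$, put $F(T):=\sum A_\alpha\otimes T_\alpha$. The $\rho$-dilation and the noncommutative von Neumann inequality give $\|F(T)\|\leq(\rho+|\rho-1|)\|F\|$. Hence this calculus extends to the norm closure $B(\cE',\cE)\otimes\cA_n$, and $F(tT)\to F(T)$ in norm as $t\uparrow1$. {\it In proving upper bounds we may therefore assume that $\omega_\rho(T)<1$.}

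For $0<p\leq\rho$, define
$$
\varphi(p):=\rho-p,\qquad \psi(p):=\frac{(\rho-1)^2}{p}+2-\rho.
$$
These functions satisfy
\begin{equation}\label{weights}
\psi\geq\frac1\rho,\qquad 0\leq\varphi\leq r_\rho^2\psi,\qquad
1+\varphi\psi=\rho(\psi-\varphi)+2\varphi.
\end{equation}
Indeed, $\psi(p)\geq\psi(\rho)=1/\rho$, and we have $r_\rho^2\psi(p)-\varphi(p)=(p-r_\rho|\rho-1|)^2/p$ and $(\psi+\rho-2)(\rho-\varphi)=(\rho-1)^2$.

For $n=1$, the next lemma is a form of the factorization theorems of Ando \cite{An} and Durszt \cite{Du}; see \cite{DMW} for the approach by Schur complements. A theorem of Ando type for tuples, corresponding to $\rho=2$, is in \cite{PZ}.

\begin{lemma}\label{ricc}
Let $T=(T_1,\ldots,T_n)$ act on $\cH$, and let $\rho>0$.
\begin{enumerate}
\item[(i)] If $\omega_\rho(T)<1$, then there is a positive invertible operator $P\leq\rho I$ such that $\sum_i T_i\psi(P)T_i^*=\varphi(P)$.
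\item[(ii)] If $\sum_i T_i\psi(P)T_i^*\leq\varphi(P)$ for some positive invertible $P\leq\rho I$, then $T\in\cC_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=\sum R_i\otimes T_i^*$. In case (i), \eqref{reduct} gives $t<1$ with $t^{-1}X\in\cC_\rho$. If $U$ is a unitary $\rho$-dilation of $t^{-1}X$, then
$$N:=\rho I+2\re\sum_{j\geq1}X^j$$
is a compression of $\rho\big(I+2\re\sum_{j\geq 1} t^jU^j\big)\geq\rho\frac{1-t}{1+t}I$. Therefore
$$
Q:=(I-X)^*N(I-X)=\rho I-2(\rho-1)\re X+(\rho-2)X^*X
$$
is positive and invertible. Write vectors as $\xi=\sum e_\alpha\otimes\xi_\alpha$, and let $P$ be the Schur complement
$$\langle Ph,h\rangle:=\inf\{\langle Q\xi,\xi\rangle:\ \xi_{g_0}=h\}.$$
It is positive and invertible. The choice $\xi=(I-X)^{-1}(1\otimes h)$ shows that $P\leq\rho I$.

Let $\xi_{g_0}=h$ and $\xi^{(i)}:=\sum_\beta e_\beta\otimes\xi_{g_i\beta}$. Then
$$
\langle Q\xi,\xi\rangle=\rho\|h\|^2+\sum_{i=1}^n\Big((\rho-2)\|T_i^*h\|^2-2(\rho-1)\re\langle T_i^*h,\xi_{g_i}\rangle+\langle Q\xi^{(i)},\xi^{(i)}\rangle\Big).
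$$
Minimize first with the vectors $\xi_{g_i}$ fixed, and then over these vectors. The result is
$$P=\rho I+(\rho-2)\sum T_iT_i^*-(\rho-1)^2\sum T_iP^{-1}T_i^*,$$
which is the equation in (i).

In case (ii), let $Y:=zX$ with $|z|\leq1$. Then $Y^*\psi(P)Y\leq\varphi(P)$, and so
\begin{multline*}
\rho I-2(\rho-1)\re Y+(\rho-2)Y^*Y\\
=(P-(\rho-1)Y)^*P^{-1}(P-(\rho-1)Y)+\varphi(P)-Y^*\psi(P)Y\geq0.
\end{multline*}
Now \eqref{crit} and \eqref{reduct} give $T\in\cC_\rho$.
\end{proof}

For $B\in B(\cE,\cE')$ with $\|B\|<1$, put $D_B:=(I-B^*B)^{1/2}$ and
$$
\Theta:=\begin{bmatrix}D_B^{-1}&D_B^{-1}B^*\\ D_{B^*}^{-1}B&D_{B^*}^{-1}\end{bmatrix},
\qquad J:=\begin{bmatrix}I&0\\0&-I\end{bmatrix}.
$$
Since $BD_B=D_{B^*}B$, we have $\Theta^*=\Theta$ and $\Theta J\Theta=J$. The relation $(x,y)=\Theta(u,v)$ is therefore equivalent to
\begin{equation}\label{uv}
u=D_B^{-1}(x-B^*y),\qquad v=D_{B^*}^{-1}(y-Bx),
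\end{equation}
and it implies $\|x\|^2-\|y\|^2=\|u\|^2-\|v\|^2$.

\begin{lemma}\label{schwarz}
Let $\omega_\rho(T)<1$ and let $P$ be as in Lemma \ref{ricc}(i). Let $F\in B(\cE',\cE)\otimes\cA_n$ satisfy $\|F\|\leq1$ and $\|F(0)\|<1$, and put $B:=F(0)^*$. If $x\in\cE\otimes\cH$, $y:=F(T)^*x$, and $u,v$ are given by \eqref{uv}, then
$$\|v\|^2_{\psi(P)}\leq\|u\|^2_{\varphi(P)}.$$
\end{lemma}

\begin{proof}
We use a weighted form of the Poisson kernel of \cite{Po-poisson}. Put $\Delta:=(\psi(P)-\varphi(P))^{1/2}$ and $Kh:=\sum_\alpha e_\alpha\otimes\Delta T_\alpha^*h$. We have $\Delta^2=\psi(P)-\sum T_i\psi(P)T_i^*$, and the joint spectral radius of $T$ is less than $1$. So the series for $\|Kh\|^2$ telescopes to $\|h\|^2_{\psi(P)}$. Also $KT_i^*=S_i^*K$, whence $Ky=F^*Kx$.

Let $\Pi:=I-FF^*\geq0$. For $\xi\in\cE\otimes\cH$, let $\tilde\xi$ be the same vector regarded as an element of $\cE\otimes\CC e_{g_0}\otimes\cH$. Then $F^*\tilde\xi=\widetilde{B\xi}$, so that
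$$
\langle\Pi Kx,\tilde\xi\rangle=\langle\Delta(x-B^*y),\xi\rangle=\langle\Delta u,D_B\xi\rangle,
\qquad \langle\Pi\tilde\xi,\tilde\xi\rangle=\|D_B\xi\|^2.
$$
The Cauchy--Schwarz inequality for $\Pi$, with $\xi=D_B^{-1}\Delta u$, gives
$$
\|\Delta u\|^2\leq\langle\Pi Kx,Kx\rangle=\|x\|^2_{\psi(P)}-\|y\|^2_{\psi(P)}
=\|u\|^2_{\psi(P)}-\|v\|^2_{\psi(P)}.
$$
The last equality holds because $\Theta$ commutes with $\psi(P)$. Substituting $\Delta^2=\psi(P)-\varphi(P)$ proves the lemma.
\end{proof}

We will use this lemma together with the following consequence of the spectral theorem. If $\sum_i h_i(p)Z_i\geq0$ for every $p\in(0,\rho]$, where the $h_i$ are finitely many continuous scalar functions, then $\sum_i Z_i\otimes h_i(P)\geq0$. We refer to this step as {\it substituting $P$ for $p$}.

\section{Prescribed value at the origin}

We now decide which quadratic inequalities hold for $F(T)^*$ when $F(0)$ is given. Throughout Sections 2 and 3 we write $r:=r_\rho$.

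Let $c_0,c_2$ be real and $c_1$ complex, with $|c_1|^2-c_0c_2=1$. Put $\tau:=c_0-c_2$ and
$$
q(X):=c_0I-2\re(c_1X)+c_2X^*X,\qquad q_*(X):=c_0I-2\re(c_1X)+c_2XX^*.
$$
For scalars, $q(z)\geq0$ describes an arbitrary closed disc, half-plane, or exterior of a disc. The expression in \eqref{crit} is of this form.

\begin{theorem}\label{forms}
Let $\rho>0$, $n\geq1$, and $B\in B(\cE)$ with $\|B\|<1$. Consider the following statements.
\begin{enumerate}
\item[(i)] There is a real number $\mu$ such that
\begin{equation}\label{mu}
\mu\geq\rho,\qquad (1-r^2)\mu+\tau r^2\geq 2r,
\end{equation}
and
\begin{equation}\label{qB}
q(B)\geq\mu(I-B^*B),\qquad q_*(B)\geq\mu(I-BB^*).
\end{equation}
\item[(ii)] $q(F(T)^*)\geq0$ for every $n$-tuple $T\in\cC_\rho$ and every $F\in B(\cE)\otimes\cA_n$ with $\|F\|\leq1$ and $F(0)=B^*$.
\end{enumerate}
Then (i) implies (ii). If $\dim\cE<\infty$, then the two inequalities in \eqref{qB} are equivalent for each real $\mu$, and (ii) implies (i).
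\end{theorem}

\begin{proof}
Put $C:=\left[\begin{smallmatrix}c_0&-c_1\\-\bar c_1&c_2\end{smallmatrix}\right]$, so that $\langle q(X)x,x\rangle$ is the quadratic form of $C$ at $(x,Xx)$. The normalization of the coefficients gives $CJC=\tau C-J$. Evaluating the form at $\Theta(u,0)$ and $\Theta(0,v)$, we find
$$
\widetilde C:=\Theta C\Theta=\begin{bmatrix}M&\Gamma^*\\ \Gamma&M_*-\tau I\end{bmatrix}
$$
for some operator $\Gamma$, where $M:=D_B^{-1}q(B)D_B^{-1}$ and $M_*:=D_{B^*}^{-1}q_*(B)D_{B^*}^{-1}$. Since $\Theta J\Theta=J$, we also have $\widetilde CJ\widetilde C=\tau\widetilde C-J$. Its entries read
\begin{equation}\label{rel}
\Gamma^*\Gamma=M^2-\tau M+I,\qquad \Gamma M=M_*\Gamma,\qquad
\Gamma\Gamma^*=M_*^2-\tau M_*+I.
\end{equation}

Assume (i), so that $M,M_*\geq\mu I$. Fix $p\in(0,\rho]$ and write $\varphi,\psi$ for $\varphi(p),\psi(p)$. We claim that
\begin{equation}\label{lmi}
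\widetilde C\geq\begin{bmatrix}\varphi I&0\\0&-\psi I\end{bmatrix}.
\end{equation}
Since $\varphi<\rho\leq\mu$, it suffices to check the Schur complement of $M-\varphi I$. By \eqref{rel} and \eqref{weights}, this complement is
\begin{align*}
M_*+(\psi-\tau)I&-(M_*-\varphi I)^{-1}(M_*^2-\tau M_*+I)\\
&=(M_*-\varphi I)^{-1}\big[(\psi-\varphi)M_*+(\tau\varphi-\varphi\psi-1)I\big]\\
&=(M_*-\varphi I)^{-1}\big[(\psi-\varphi)(M_*-\rho I)+(\tau-2)\varphi I\big].
\end{align*}
We have $\psi-\varphi\geq(r^{-2}-1)\varphi$ and $\rho(1-r^2)+2r^2=2r$. Hence the last bracket is at least $r^{-2}\varphi\,\big((1-r^2)\mu+\tau r^2-2r\big)I\geq0$. It commutes with the positive factor in front, so \eqref{lmi} holds.

Let $\omega_\rho(T)<1$ and substitute $P$ for $p$ in \eqref{lmi}. With the notation of Lemma \ref{schwarz}, we obtain
$$\langle q(F(T)^*)x,x\rangle\geq\|u\|^2_{\varphi(P)}-\|v\|^2_{\psi(P)}\geq0.$$
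This proves (ii).

From now on let $\dim\cE<\infty$. If $d:=c_2+\mu$ is zero, the two inequalities in \eqref{qB} coincide. Otherwise, put $Z:=B-d^{-1}\bar c_1I$. The inequalities then say that $dZ^*Z$ and $dZZ^*$ are bounded below by the same constant, and these two matrices are unitarily equivalent. So the inequalities are equivalent. In particular, $M$ and $M_*$ have the same least eigenvalue.

Assume (ii), and let $\mu$ be this eigenvalue. Then \eqref{qB} holds, and we must prove \eqref{mu}. By \eqref{rel}, there are unit vectors $u_0,v_0$ and a number $\gamma\geq0$ with
$$Mu_0=\mu u_0,\quad M_*v_0=\mu v_0,\quad \Gamma u_0=\gamma v_0,\quad \gamma^2=\mu^2-\tau\mu+1.$$
(If $\Gamma u_0=0$, take any unit eigenvector $v_0$ of $M_*$ for $\mu$.) Let $Z_0:=\langle\,\cdot\,,u_0\rangle v_0$ and
$$F(z):=D_B(I+zZ_0^*B)^{-1}(B^*+zZ_0^*)D_{B^*}^{-1}.$$
The graph of $F(z)^*$ is the image under $\Theta$ of the graph of $\bar zZ_0$. Thus $F(S_1)$ is a contraction with constant term $B^*$. In the same way, if $T=(X^*,0,\ldots,0)$ with $X\in\cC_\rho$, then $\Theta(u_0\otimes h,v_0\otimes Xh)$ lies in the graph of $F(T)^*$ for every $h$. So (ii) gives
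$$\mu I+2\gamma\re X+(\mu-\tau)X^*X\geq0,\qquad X\in\cC_\rho.$$
For $X=\rho E_{12}$, this $2\times2$ matrix has first entry $\mu$ and determinant $\mu^2-\rho^2$. Hence $\mu\geq\rho$. For the scalars $X=-\theta$, $0\leq\theta\leq r$, multiplication by $\mu$ gives $(\mu-\gamma\theta)^2\geq\theta^2$. By continuity in $\theta$, it follows that $\mu-\gamma r\geq r$. Therefore $(\mu-r)^2\geq r^2(\mu^2-\tau\mu+1)$, which is the second inequality in \eqref{mu}.
\end{proof}

Applied to the expressions \eqref{crit} with $\sigma$ in place of $\rho$, Theorem \ref{forms} determines the supremum of $\omega_\sigma(F(T))$ for every strictly contractive square matrix $F(0)$ and all $\rho,\sigma>0$. We write out the answer for the numerical range $W$. Denote by $D(z,t)$ the closed disc with center $z$ and radius $t$.

\begin{corollary}\label{tear}
Let $\rho>0$, $n\geq1$, and $A\in M_m$ with $\|A\|<1$. Let $T$ range over the $n$-tuples in $\cC_\rho$, and $F$ over the contractions in $M_m\otimes\cA_n$ with $F(0)=A$. The closed convex hull of all the sets $W(F(T))$ is the closed convex hull of the discs
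$$
D\Big(\langle Ax,x\rangle,\ \frac\rho2(1-\|Ax\|^2)\Big),\qquad
D\Big(\frac{(1-r^2)\langle Ax,x\rangle}{1-r^2\|Ax\|^2},\ \frac{r(1-\|Ax\|^2)}{1-r^2\|Ax\|^2}\Big),
$$
where $\|x\|=1$. If $\rho\geq1$, the second disc is the closed unit disc, and
$$
\sup_{T,F} w(F(T))=\max\Big\{1,\ \max_{\|x\|=1}\Big(|\langle Ax,x\rangle|+\frac\rho2(1-\|Ax\|^2)\Big)\Big\}.
$$
\end{corollary}

\begin{proof}
For real $\lambda$ and $\zeta\in\TT$, take $c_0=\tau=2\lambda$, $c_1=\zeta$, $c_2=0$ and $B=A^*$. Statement (ii) of Theorem \ref{forms} says that every $W(F(T))$ lies in the half-plane $\re(\bar\zeta z)\leq\lambda$. Statement (i) says that \eqref{mu} holds for each of the numbers
$$\mu=\frac{2(\lambda-\re\bar\zeta\langle Ax,x\rangle)}{1-\|Ax\|^2},\qquad\|x\|=1.$$
Solved for $\lambda$, the two inequalities in \eqref{mu} mean that the half-plane contains the first and the second disc, respectively. So the two families of sets lie in the same closed half-planes.
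\end{proof}

For $m=1$ and $\rho=2$ we recover Drury's teardrop. The formula in the Introduction follows from the identity
$$\re\bar\zeta\langle Ax,x\rangle+1-\|Ax\|^2=\tfrac54-\|(A-\tfrac\zeta2I)x\|^2,\qquad \|x\|=1.$$

\section{Optimal Berger--Kato--Stampfli inequalities}

Because Theorem \ref{forms} allows infinite dimensional coefficients, it can be combined with \eqref{reduct} to treat rows of any length. For $\rho,\sigma>0$ and $0\leq s\leq1$, put $b(s):=\rho(1-s^2)+2|\sigma-1|s$ and
$$
\lambda_{\rho,\sigma}(s):=\frac{b(s)+\sqrt{b(s)^2+4\sigma(2-\sigma)s^2}}{2\sigma}.
$$
This is the larger root of $\sigma\lambda^2-b(s)\lambda+(\sigma-2)s^2$. The discriminant is at least $4s^2$, and it is positive for $s<1$. For $0\leq a\leq 1$, define
$$
\kappa_{\rho,\sigma}(a):=\max\Big\{\frac1{r_\sigma}\,\frac{a+r_\rho}{1+ar_\rho},\ \max_{0\leq s\leq a}\lambda_{\rho,\sigma}(s)\Big\}.
$$

\begin{theorem}\label{main}
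Let $\rho,\sigma>0$, $n,k,m\geq1$, and $0\leq a\leq1$. Suppose that $\omega_\rho(T_1,\ldots,T_n)\leq1$, and that $F_1,\ldots,F_k\in M_m\otimes\cA_n$ satisfy
$$\|[F_1,\ldots,F_k]\|\leq1,\qquad \|[F_1(0),\ldots,F_k(0)]\|\leq a.$$
Then
$$\omega_\sigma(F_1(T),\ldots,F_k(T))\leq\kappa_{\rho,\sigma}(a).$$
The bound is attained for all values of the parameters. If $m\geq2$, it is attained with $\|[F_1(0),\ldots,F_k(0)]\|=a$.
\end{theorem}

\begin{proof}
Since $\kappa_{\rho,\sigma}$ is nondecreasing and $F$ may be replaced by $tF$ with $t\uparrow1$, it is enough to prove the inequality for $a<1$. Let $\cE:=F^2(H_k)\otimes\CC^m$ and
$$\widehat F:=\sum_{j=1}^kR_j^*\otimes F_j\in B(\cE)\otimes\cA_n.$$
Then $\widehat F\widehat F^*=I\otimes\sum F_jF_j^*\leq I$, and similarly $B:=\widehat F(0)^*$ has norm at most $a$. Fix $\lambda\geq\kappa_{\rho,\sigma}(a)$ and $\zeta\in\TT$, and let $q$ have the coefficients
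\begin{equation}\label{coef}
c_0=\sigma\lambda,\qquad c_1=(\sigma-1)\zeta,\qquad c_2=(\sigma-2)/\lambda.
\end{equation}
By \eqref{reduct} and \eqref{crit}, we have to show that $q(\widehat F(T)^*)\geq0$.

Put $c:=|\sigma-1|$ and
$$
\mu(s):=\frac{c_0-2cs+c_2s^2}{1-s^2},\qquad \mu:=\min_{0\leq s\leq a}\mu(s).
$$
If $\|x\|=1$ and $s=\|Bx\|$, then $\langle q(B)x,x\rangle\geq c_0-2cs+c_2s^2\geq\mu(1-s^2)$. The same argument with $s=\|B^*x\|$ applies to $q_*(B)$. Thus \eqref{qB} holds.

It remains to check \eqref{mu} for each $\mu(s)$, $0\leq s\leq a$. The inequality $\mu(s)\geq\rho$ is equivalent to $\sigma\lambda^2-b(s)\lambda+(\sigma-2)s^2\geq0$, which holds since $\lambda\geq\lambda_{\rho,\sigma}(s)$. Next, using $c_0c_2=c^2-1$, we have the factorization
\begin{multline*}
c_0(1-s^2)\big((1-r^2)\mu(s)+\tau r^2-2r\big)\\
=\big[c_0(1+rs)-(c+1)(s+r)\big]\big[c_0(1-rs)-(c-1)(s-r)\big].
\end{multline*}
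Both factors are nonnegative, because $\sigma/r_\sigma=c+1$ and hence
$$
c_0\geq(c+1)\frac{a+r}{1+ar}\geq(c+1)\frac{s+r}{1+rs}\geq|c-1|\frac{|s-r|}{1-rs}.
$$
Theorem \ref{forms} now gives the inequality.

We turn to optimality. By adding zero entries, we may assume that $n=k=m=1$. Let $f_s(z):=(s+z)/(1+sz)$, with $f_1\equiv1$. For the scalar $T=r$, the number $\omega_\sigma(f_a(T))$ is the first term in $\kappa_{\rho,\sigma}(a)$. This also covers the value $\lambda_{\rho,\sigma}(1)=1/r_\sigma$ when $a=1$.

Now let $T=\rho E_{12}$, $s\leq a$ and $s<1$. Then $Y:=f_s(T)=sI+dE_{12}$, where $d:=\rho(1-s^2)$. Take $\lambda\geq\omega_\sigma(Y)$ and choose $\zeta$ in \eqref{coef} so that $c_1=c$. By \eqref{crit},
$$
q(Y)=\begin{bmatrix}q(s)&d(c_2s-c)\\ d(c_2s-c)&q(s)+c_2d^2\end{bmatrix}\geq0.
$$
The determinant is $q(s)^2-d^2$, so $q(s)\geq d$. Thus $\sigma\lambda^2-b(s)\lambda+(\sigma-2)s^2\geq0$ for all $\lambda\geq\omega_\sigma(Y)$. As the roots are distinct, $\omega_\sigma(Y)\geq\lambda_{\rho,\sigma}(s)$. Finally, if $m\geq2$, take the direct sum of an extremal scalar function with the constant $aI_{m-1}$.
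\end{proof}

Since $\lambda_{\rho,2}(s)=s+\frac\rho2(1-s^2)$, we obtain the following result. For $\rho=2$ it is the optimal form of \cite[Theorem 1.10]{Po} stated in the Introduction.

\begin{corollary}\label{num}
Under the hypotheses of Theorem \ref{main} with $\rho\geq1$, we have the sharp inequality
$$
w(F_1(T),\ldots,F_k(T))\leq
\begin{cases}
\max\{1,\ a+\frac\rho2(1-a^2)\}&\text{ if } a\leq1/\rho,\\[2pt]
\frac12(\rho+\rho^{-1})&\text{ if } a\geq1/\rho.
\end{cases}
$$
\end{corollary}

\begin{remark}\rm
If $k=m=1$ and $|f(0)|=a<1$, we may take $\cE=\CC$ and $\widehat F=f$ in the proof of Theorem \ref{main}. Then only $s=a$ occurs, so the best bound is obtained by replacing the inner maximum in $\kappa_{\rho,\sigma}(a)$ with $\lambda_{\rho,\sigma}(a)$. This extends the inequalities of \cite{Dr}, \cite{SV} and \cite{LI} to all $\rho$, $\sigma$ and $n$.
\end{remark}

\begin{remark}\rm
If $T_1,\ldots,T_n$ commute, the kernel $K$ in Lemma \ref{schwarz} takes values in $F^2_s(H_n)\otimes\cH$, where $F_s^2(H_n)$ is the symmetric Fock space. This space contains $e_{g_0}$ and is invariant under each $S_i^*$, so the proof of the lemma works for the compressions of the $S_i$. Consequently, for commuting tuples, the results of Sections 2 and 3 hold with $\cA_n$ replaced by the commutative disc algebra $\cA_n^c$. They remain optimal, because the extremal examples involve one variable only.
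\end{remark}

\section*{Part II. Rows of functions}

\section{Joint numerical radius of a scalar row}

In this section $\rho=2$ and $m=1$, and we prescribe the norm of $F(0)$ exactly. Fix $n,k\geq2$. For $0\leq a<1$, let $\nu(a)$ be the supremum of $w(f_1(T),\ldots,f_k(T))$ over all $T$ with $w(T)\leq1$ and all $f_j\in\cA_n$ with
$$\|[f_1,\ldots,f_k]\|\leq1,\qquad \sum_{j=1}^k|f_j(0)|^2=a^2.$$
The nilpotent example of Section 3 gives $\nu(a)\geq1+a-a^2$.

Put $\beta:=1-a^2$. Our examples use the pair
\begin{equation}\label{chi}
\chi_1:=(I+aS_1)^{-1}(aI+S_1),\qquad \chi_2:=\sqrt\beta\,(I+aS_1)^{-1}S_2.
\end{equation}
Its value at the origin is $(a,0)$. It is a row contraction, because
$$
I-\chi_1\chi_1^*-\chi_2\chi_2^*=\beta(I+aS_1)^{-1}(I-S_1S_1^*-S_2S_2^*)(I+aS_1^*)^{-1}.
$$
When $F(0)=(a,0,\ldots,0)$, the relations \eqref{uv} become
\begin{equation}\label{uv2}
u=\frac{x-ay_1}{\sqrt\beta},\qquad v_1=\frac{y_1-ax}{\sqrt\beta},\qquad v_j=y_j\quad(j\geq2).
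\end{equation}
Solving for $x$ and $y_1$, we see that
\begin{equation}\label{graph}
\text{if } v_j=T_j^*u\text{ for }j=1,2,\quad\text{ then }\quad y_j=\chi_j(T)^*x\text{ for }j=1,2.
\end{equation}

Let $S$ be the unilateral shift on $\ell^2$, with basis $e_0,e_1,\ldots$, and let $E:=I-SS^*$. For $0\leq p\leq2$ and a positive invertible operator $\Lambda$ on $\ell^2$, define
$$
\vartheta:=\frac{(1-p)^2}{\beta+a^2(1-p)^2}\in[0,1],\qquad
\ell:=1-a^2\vartheta=\frac{\beta}{\beta+a^2(1-p)^2},
$$
$$
\Xi(\Lambda,p):=a\vartheta\re S+\frac\ell2\big((2-p)\Lambda+pS\Lambda^{-1}S^*\big)+\frac p2\|\Lambda^{-1}\|E.
$$

\begin{theorem}\label{var}
The number $\nu(a)$ is the infimum of all $\lambda$ for which there is a positive invertible $\Lambda\in B(\ell^2)$ such that $\Xi(\Lambda,p)\leq\lambda I$ for every $p\in[0,2]$. In particular, it does not depend on $n,k\geq2$.
\end{theorem}

\begin{proof}
Let $\cL:=F^2(H_k)$. A unitary change of basis in $H_k$ transforms $(R_1,\ldots,R_k)$ into a unitarily equivalent tuple. By \eqref{reduct}, we may therefore assume that $F(0)=(a,0,\ldots,0)$. For the same reason, $w(F(T))\leq\lambda$ if and only if $\re\sum R_j\otimes f_j(T)^*\leq\lambda I$.

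Let $\Omega\geq0$ act on $\cL$, let $0<p\leq 2$, and let $x,y_j,u,v_j\in\cL$ be related by \eqref{uv2}. Here $\varphi(p)=2-p$ and $\psi(p)=1/p$. Completing the square in $y_1$ gives
\begin{align*}
d_{\Omega,p}(x,y)&:=(2-p)\|u\|_\Omega^2-\frac1p\sum_{j}\|v_j\|^2_\Omega\\
&\phantom{:}=(2-p)\ell\|x\|^2_\Omega-\frac1{p\ell}\|y_1-a\vartheta x\|_\Omega^2-\frac1p\sum_{j\geq2}\|y_j\|_\Omega^2.
\end{align*}
Consider the condition
\begin{equation}\label{cond1}
2\lambda\|x\|^2-2\re\sum_j\langle R_jy_j,x\rangle\geq d_{\Omega,p}(x,y)
\quad\text{ for all } x,y_1,\ldots,y_k\in\cL.
\end{equation}
If $\Omega$ is invertible, optimizing over the $y_j$ shows that \eqref{cond1} is equivalent to
\begin{equation}\label{cond2}
a\vartheta\re R_1+\frac\ell2\big((2-p)\Omega+pR_1\Omega^{-1}R_1^*\big)+\frac p2\sum_{j\geq2}R_j\Omega^{-1}R_j^*\leq\lambda I.
\end{equation}

Suppose first that $\Xi(\Lambda,p)\leq\lambda I$ for all $p$. Identify $R_1$ with $S\otimes I$ by the Wold decomposition, and put $\Omega:=\Lambda\otimes I$. Since $\sum_{j\geq2}R_jR_j^*\leq I-R_1R_1^*$, condition \eqref{cond2} holds, and so does \eqref{cond1}. Let $w(T)<1$, substitute $P$ for $p$ in \eqref{cond1}, and take $x\in\cL\otimes\cH$ and $y_j=f_j(T)^*x$. The right-hand side is then nonnegative, by the operator inequality of Lemma \ref{schwarz} tensored with $\Omega$. Hence $\nu(a)\leq\lambda$.

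For the converse we may take $n=k=2$, since $\nu(a)$ is nondecreasing in $n$ and $k$. Put $\lambda:=\nu(a)$. Consider finite families $(p_i,u_i,v_{1i},v_{2i})_{i=1}^N$, with $p_i\in(0,2]$ and vectors in $\cL$. Define $x_i,y_{ji}$ by \eqref{uv2}, and set
\begin{align*}
c&:=\sum_i\Big(2\lambda\|x_i\|^2-2\re\sum_j\langle R_jy_{ji},x_i\rangle\Big),\\
G&:=\sum_i\Big((2-p_i)u_iu_i^*-\frac1{p_i}\sum_jv_{ji}v_{ji}^*\Big),
\end{align*}
where $uu^*:=\langle\,\cdot\,,u\rangle u$. We claim that $G\geq0$ implies $c\geq0$.

Let $\cH:=\CC^N$, $P:=\diag(p_i)$, $u:=\sum u_i\otimes\varepsilon_i$, and define $v_j,x,y_j\in\cL\otimes\cH$ likewise. If $G\geq0$, Douglas' factorization lemma provides $Z_1,Z_2\in B(\cH)$ with $\sum Z_j^*Z_j\leq I$ and $Z_j(2I-P)^{1/2}u=P^{-1/2}v_j$. Put $T_j^*:=P^{1/2}Z_j(2I-P)^{1/2}$. Then $w(T)\leq1$ by Lemma \ref{ricc}(ii), and $y_j=\chi_j(T)^*x$ by \eqref{graph}. Since $w(\chi_1(T),\chi_2(T))\leq\lambda$, the claim follows.

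For selfadjoint finite rank operators $D$ on $\cL$, let $\pi(D)$ be the infimum of $c$ over all families with $G\geq D$. Families with $p_i=1$ and $v_{ji}=0$ show that $\pi(D)\leq C\tr D_+$ for some constant $C$. Families can be concatenated and rescaled, so the claim implies that $\pi$ is finite and sublinear. By the Hahn--Banach theorem, $\pi$ dominates a linear functional. This functional is bounded above by $C\tr D_+$, so it has the form $D\mapsto\tr(\Omega D)$ with $0\leq\Omega\leq CI$.

For a family with one member, the inequality $\tr(\Omega G)\leq\pi(G)\leq c$ is \eqref{cond1}. Taking $p=1$, $y_1=0$ and $x=R_2y_2/(2\lambda)$ in \eqref{cond1}, we get $\Omega\geq(2\lambda)^{-1}I$. Hence \eqref{cond2} holds for $0<p\leq2$, and by continuity for $p=0$.

For a unit vector $\xi\in\cL$, define an isometry $V_\xi:\ell^2\to\cL$ by $V_\xi e_j:=R_1^jR_2\xi$. It satisfies
\begin{equation}\label{V}
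R_1V_\xi=V_\xi S,\qquad R_1^*V_\xi=V_\xi S^*,\qquad R_2^*V_\xi h=\langle h,e_0\rangle\xi.
\end{equation}
Given $\epsilon>0$, choose $\xi$ with $\langle\Omega^{-1}\xi,\xi\rangle\geq\|\Omega^{-1}\|-\epsilon$, and put $\Lambda:=V_\xi^*\Omega V_\xi$. Then $\Lambda^{-1}\leq V_\xi^*\Omega^{-1}V_\xi$, and in particular $\|\Lambda^{-1}\|\leq\|\Omega^{-1}\|$. Compressing \eqref{cond2} by $V_\xi$ gives $\Xi(\Lambda,p)\leq(\lambda+\epsilon)I$ for all $p$, as required.
\end{proof}

We can now locate the transition at which Drury's inequality ceases to hold for rows.

\begin{theorem}\label{rows}
Let $n,k\geq2$. Then
\begin{enumerate}
\item[(i)] $\nu(a)=1+a-a^2$ for $0\leq a\leq2/3$;
\item[(ii)] $\nu(a)>1+a-a^2$ for $7/10\leq a<1$;
\item[(iii)] $\nu(a)\to 3\sqrt2/4$ as $a\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii), put $\lambda:=a+\beta=1+a-a^2$.

For $a\leq1/2$, part (i) follows from Corollary \ref{num}. Let $1/2\leq a\leq2/3$. We apply Theorem \ref{var} with
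$$\Lambda:=I+\gamma gg^*,\qquad \gamma:=\frac{a^2}2,\qquad g:=\frac{\sqrt8}{3}\sum_{j\geq0}3^{-j}e_j.$$
Here $\|g\|=1$, $\Lambda^{-1}=I-\frac{\gamma}{1+\gamma}gg^*$, and $\|\Lambda^{-1}\|=1$. Regard $\vartheta\in[0,1]$ and $p\in[0,2]$ as independent variables, with $\ell=1-a^2\vartheta$. Then $\Xi$ is affine in each of them, so it suffices to prove $\Xi\leq\lambda I$ at the four corners. At the two corners with $\vartheta=0$, this follows from $\|\Lambda\|=1+a^2/2\leq\lambda$ and $\|\Lambda^{-1}\|=1$.

For $h\in\ell^2$ put $\delta:=(I-S)h$, so that $\langle(I-\re S)h,h\rangle=\frac12\|\delta\|^2$. The two corners with $\vartheta=1$ require
\begin{equation}\label{corners}
\beta\gamma|\langle h,g\rangle|^2\leq\frac a2\|\delta\|^2,\qquad
a^2|h_0|^2\leq\frac a2\|\delta\|^2+\frac{\beta\gamma}{1+\gamma}|\langle S^*h,g\rangle|^2.
\end{equation}
Since $S^*g=g/3$, we have $\langle h,g\rangle=\frac32\langle\delta,g\rangle$. The first inequality therefore follows from $a(1-a^2)\leq4/9$. Next, the identity $(I-S)S^*h=S^*\delta+h_0e_0$ gives $\sqrt2\,h_0=\langle S^*h,g\rangle-\frac32\langle S^*\delta,g\rangle$. By the Cauchy--Schwarz inequality,
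$$
2|h_0|^2\leq\Big(\frac{1+\gamma}{\beta\gamma}+\frac9{2a}\Big)
\Big(\frac{\beta\gamma}{1+\gamma}|\langle S^*h,g\rangle|^2+\frac a2\|S^*\delta\|^2\Big).
$$
As $\|\delta\|^2=|h_0|^2+\|S^*\delta\|^2$, the second inequality in \eqref{corners} holds provided that
$$
\Big(a^2-\frac a2\Big)\Big(\frac{1+\gamma}{\beta\gamma}+\frac9{2a}\Big)
=\Big(1-\frac1{2a}\Big)\frac{2+a^2}{1-a^2}+\frac92\Big(a-\frac12\Big)\leq2.
$$
This expression increases on $[1/2,2/3]$ and equals $37/20$ at $a=2/3$. This proves (i).

For (ii), take $T_1:=2E_{13}$ and $T_2:=2E_{23}$ on $\CC^3$. All products $T_iT_j$ vanish, so $w(T)=1$, $\chi_1(T)=aI+2\beta E_{13}$ and $\chi_2(T)=2\sqrt\beta E_{23}$. For $X:=\sum R_j\otimes\chi_j(T)^*$ and $x=\sum_{i=1}^3x_i\otimes\varepsilon_i$, we have
\begin{multline*}
\lambda\|x\|^2-\re\langle Xx,x\rangle=\frac a2\sum_{i=1}^3\|(I-R_1)x_i\|^2+\beta\|x_3-R_1x_1\|^2\\
+\beta\|x_2\|^2-2\sqrt\beta\re\langle R_2x_2,x_3\rangle.
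\end{multline*}
For $0<t<1$ let $z_t:=\sum t^je_j$, so that $\|(I-S)z_t\|^2=2/(1+t)$. Choose
$$
x_1:=\tfrac12V_\xi S^*(z_t-z_{1/5}),\qquad x_2:=\beta^{-1/2}\xi,\qquad x_3:=\tfrac12V_\xi(z_t+z_{1/5}).
$$
Then $R_1x_1=\frac12V_\xi(z_t-z_{1/5})$. By \eqref{V} and the parallelogram law, the expression above equals
$$
\frac a2\Big(\frac1{1+t}+\frac56\Big)+\frac{a}{2\beta}\|(I-R_1)\xi\|^2+\frac{25}{24}\beta-1.
$$
Let $t\to1$, and let $\xi$ run through unit vectors with $(I-R_1)\xi\to0$. The limit is $(1+16a-25a^2)/24$, which is negative for $a\geq7/10$. Hence $w(X)>\lambda$.

For (iii), put $\lambda_*:=3\sqrt2/4$. We have $\re S+E/\sqrt2\leq\lambda_*I$, because the difference of the two sides is $\frac1{2\sqrt2}(I-\sqrt2S)(I-\sqrt2S)^*$. Also $a\vartheta+\ell\leq1+a-a^2$ and $\ell|1-p|\leq\sqrt\beta/(2a)$. Therefore
\begin{align*}
\Xi(\sqrt2I,p)&=a\vartheta\Big(\re S+\frac{ap}{2\sqrt2}E\Big)+\ell\Big(\lambda_*+\frac{1-p}{2\sqrt2}\Big)I\\
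&\leq\Big(\lambda_*(1+a-a^2)+\frac{\sqrt\beta}{4\sqrt2\,a}\Big)I.
\end{align*}
By Theorem \ref{var}, $\limsup_{a\to1}\nu(a)\leq\lambda_*$.

For the lower bound, let $t:=1/\sqrt2<a$ and $\theta:=(a-t)/(1-at)$. Take $T_1:=-\theta E_{11}$ and $T_2:=2\sqrt{1-\theta}\,E_{12}$ on $\CC^2$. Lemma \ref{ricc}(ii) with $P=\diag(\theta,2)$ gives $w(T)\leq1$. Moreover,
$$
\chi_1(T)=\diag(t,a),\qquad \chi_2(T)=2\Big(\frac{(1+t)(1-at)}{1+a}\Big)^{1/2}E_{12}.
$$
As $a\to1$, the operator $\sum R_j\otimes\chi_j(T)^*$ tends in norm to $X:=R_1\otimes\diag(t,1)+R_2\otimes E_{21}$. The vector $x:=\xi\otimes\varepsilon_1+tV_\xi z_t\otimes\varepsilon_2$ satisfies $\|x\|^2=2$ and $\langle Xx,x\rangle=t\langle R_1\xi,\xi\rangle+2t$. Hence $w(X)\geq3t/2=\lambda_*$, and (iii) follows.
\end{proof}

\section{Operator norm of a row}

For the norm, the problem of Section 4 can be solved in closed form, and the answer depends on whether $n=1$ or $n\geq2$. In this section $\rho>1$ and $\eta:=\rho-1$; the case $\rho=1$ is von Neumann's inequality.

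For $0\leq s<1$, define
\begin{equation}\label{K}
K_\rho(s):=1+(1-s^2)\max_{0\leq\theta\leq1}\frac{(\rho-\eta\theta)^2-1}{(1-s\theta)^2}.
\end{equation}
The derivative of the quotient has the sign of the affine function $(\rho-\eta\theta)(\rho s-\eta)-s$. This function equals $\eta((\rho+1)s-\rho)$ at $\theta=0$ and is negative at $\theta=1$. So the maximum is at $\theta=0$ if $s\leq\rho/(\rho+1)$, and at the zero of the affine function otherwise. This gives
$$
K_\rho(s)=\begin{cases}
\rho^2-(\rho^2-1)s^2&\text{ if } s\leq\dfrac\rho{\rho+1},\\[8pt]
\dfrac{2\rho s}{(\rho+1)s-(\rho-1)}&\text{ if } s\geq\dfrac\rho{\rho+1}.
\end{cases}
$$
The function $K_\rho$ decreases from $\rho^2$ to $\rho$. It was found by Hartz and de Vries. For $n=1$, the upper bound in the next theorem follows from \cite[Theorem 1.2]{HV} by taking adjoints and completing to a square matrix with zeros. What we add is that, for $n\geq2$, the bound remains valid and is exact for every value of $F(0)$.

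\begin{theorem}\label{norm}
Let $n,k\geq2$, let $A=[A_1,\ldots,A_k]$ with $A_j\in M_m$ and $\|A\|<1$, and let $s$ be the least eigenvalue of $(AA^*)^{1/2}$. The supremum of $\|F(T)\|^2$, over all $n$-tuples $T\in\cC_\rho$ and all contractive rows $F$ with entries in $M_m\otimes\cA_n$ and $F(0)=A$, is $K_\rho(s)$.
\end{theorem}

\begin{proof}
After multiplying by constant unitaries, we may assume that $A=[D\ \ 0]$, where $D=\diag(s_1,\ldots,s_m)$ and $s=s_1\leq s_i$. Let scalars $x,y,u,v$ be related by \eqref{uv} with $B=s_i$. We claim that, for $0<p\leq\rho$,
\begin{equation}\label{scalar}
K_\rho(s)|x|^2-|y|^2\geq\rho\big(\varphi(p)|u|^2-\psi(p)|v|^2\big).
\end{equation}
The left-hand side is at least
$$(K_\rho(s_i)-1)\frac{(|u|-s_i|v|)^2}{1-s_i^2}+|u|^2-|v|^2.$$
If $|v|\geq|u|$, the right-hand side of \eqref{scalar} is at most $|u|^2-|v|^2$, by \eqref{weights}. If $|v|=\theta|u|$ with $\theta<1$, it is at most $(\rho-\eta\theta)^2|u|^2-|v|^2$, because $p+\eta^2\theta^2/p\geq2\eta\theta$. In this case \eqref{K} applies, and the claim follows.

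Each remaining coordinate of $y$ equals the corresponding coordinate of $v$, and $\rho\psi\geq1$. Summing over the coordinates, we see that \eqref{scalar} holds for vectors, with $B=A^*$. Substituting $P$ for $p$ and using Lemma \ref{schwarz}, we get $\|F(T)^*x\|^2\leq K_\rho(s)\|x\|^2$.

For the reverse inequality, let $0<\theta<1$ and
$$T_1:=-\theta E_{11},\qquad T_2:=\big((\rho-\eta\theta)^2-\theta^2\big)^{1/2}E_{12}.$$
With $P=\diag(\eta\theta,\rho)$ we have $\sum T_i\psi(P)T_i^*=\varphi(P)$, so $T\in\cC_\rho$. Take the pair \eqref{chi} with $a=s$, and apply \eqref{graph} with $u=\varepsilon_1$. Then $\|x\|^2=(1-s\theta)^2/(1-s^2)$ and
$$\|y\|^2-\|x\|^2=\|v\|^2-\|u\|^2=(\rho-\eta\theta)^2-1.$$
By \eqref{K}, the supremum over $\theta$ of $\|[\chi_1(T),\chi_2(T)]\|^2$ is at least $K_\rho(s)$. To obtain $F$, replace the entry $s_1$ of $A$ by $\chi_1$, and one entry in the first row of the zero block by $\chi_2$.
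\end{proof}

For one operator and scalar rows, the second branch of $K_\rho$ is not optimal. The next theorem improves the bound coming from \cite{HV} for every $a\in(\rho/(\rho+1),1)$.

\begin{theorem}\label{one}
Let $T\in\cC_\rho$ be a single operator, and let $f_1,\ldots,f_k$ be functions in the disc algebra with $\sum|f_j|^2\leq1$ on $\TT$. Put $a^2:=\sum|f_j(0)|^2$. Then
$$
\sum_{j=1}^kf_j(T)^*f_j(T)\leq\big(\rho^2-(\rho^2-1)a^2\big)I,
$$
and the same bound holds for $\sum f_j(T)f_j(T)^*$. For $k\geq2$, the constant is the best possible for each $a$.
\end{theorem}

\begin{proof}
We may assume that $\omega_\rho(T)<1$. All integrals are taken with respect to normalized arc length on $\TT$. Put
$$\cP(\zeta):=(I-\bar\zeta T)^{-1}+(I-\zeta T^*)^{-1}-I.$$
Then $f(T)=\int f\cP$ for $f\in H^2$, and $\cP+\eta I\geq0$ by \eqref{crit}. Fix a unit vector $x$. The continuous function $\mu:=\langle\cP x,x\rangle$ satisfies $\mu\geq-\eta$ and $\int\mu=1$. We first prove that
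\begin{equation}\label{quad}
\|f(T)x\|^2-\int|f|^2\mu\leq(\rho^2-1)\int|f|^2\quad\text{ for } f\in H^2,\ f(0)=0.
\end{equation}

The map $f\mapsto f(T)x$ is compact. Hence the selfadjoint operator on $zH^2$ defined by the left-hand side of \eqref{quad} has essential spectrum in $(-\infty,\eta]$. Suppose that \eqref{quad} fails. Then the top of the spectrum is an eigenvalue $C>\rho^2-1>\eta$. Let $f$ be a corresponding eigenvector, and put $y:=f(T)x$. The eigenvalue equation reads
$$\langle y,T^jx\rangle=\int\bar\zeta^jf(\mu+C),\qquad j\geq1.$$
On the other hand, $f(0)=0$ gives
$$\langle T^jy,x\rangle=\int\zeta^jf\mu=\int\zeta^jf(\mu+C),\qquad j\geq0.$$
Comparing Fourier coefficients, we obtain $\langle\cP y,x\rangle=f(\mu+C)$ almost everywhere. Consequently, for $j\geq0$,
$$
\int\zeta^j\langle\cP y,y\rangle=\langle T^jf(T)x,y\rangle=\int\zeta^jf\langle\cP x,y\rangle=\int\zeta^j|f|^2(\mu+C).
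$$
Both $\langle\cP y,y\rangle$ and $|f|^2(\mu+C)$ are real, so they agree almost everywhere. In particular, $\|y\|^2=\int|f|^2(\mu+C)>0$.

Put $t:=\langle y,x\rangle=\int f(\mu+C)$. The Cauchy--Schwarz inequality for $\cP(\zeta)+\eta I$ gives
$$|f(\mu+C)+\eta t|^2\leq(\mu+\eta)\big(|f|^2(\mu+C)+\eta\|y\|^2\big).$$
After expansion, this becomes
$$(C-\eta)|f|^2(\mu+C)+2\eta\re(\bar tf)(\mu+C)+\eta^2|t|^2\leq\eta\|y\|^2(\mu+\eta).$$
Integrating, we find
$$(C-\eta)\|y\|^2+(2\eta+\eta^2)|t|^2\leq\eta\rho\|y\|^2.$$
Thus $C\leq\eta(\rho+1)=\rho^2-1$, a contradiction. This proves \eqref{quad}.

The left-hand side of \eqref{quad} does not change when a constant is added to $f$. Apply \eqref{quad} to the functions $f_j-f_j(0)$ and sum over $j$. Since $\mu+\rho^2-1\geq0$, we obtain
$$
\sum_j\|f_j(T)x\|^2\leq\int(\mu+\rho^2-1)\sum_j|f_j|^2-(\rho^2-1)a^2\leq\rho^2-(\rho^2-1)a^2.
$$
The bound for $\sum f_j(T)f_j(T)^*$ follows by applying this to $T^*$ and the functions $\overline{f_j(\bar z)}$. The constant is attained for $T=\rho E_{12}$, $f_1=a$ and $f_2=\sqrt{1-a^2}\,z$.
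\end{proof}

For scalar rows in one operator, the best bounds for the norm and for the joint numerical radius therefore tend to $1$ as $a\to1$. By contrast, for $n\geq2$ the norm bound tends to $\sqrt\rho$ by Theorem \ref{norm}, and, when $\rho=2$, the numerical radius bound tends to $3\sqrt2/4$ by Theorem \ref{rows}.

\end{document}
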